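\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\PP}{\mathbb P}
\newcommand{\ep}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{\bf The range of validity of the finite-time exponent\\ of a random Ehrenfest gas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a particle moving among randomly placed regular $N$-gons, separated by a fixed gap but otherwise of arbitrary density. Let $\lambda$ be the Lyapunov exponent of the Lorentz gas formed by their circumscribed discs, and let $N\to\infty$. We prove that a narrow beam of opening $\alpha$ has a finite-time exponent tending to $\lambda$, and a lifetime asymptotic to $\lambda^{-1}\log(1/\alpha)$, whenever $N\alpha\gg(\log N)^{-2}\log\log N$. If $N\alpha\ll(\log N)^{-2}$, the exponent tends to zero and the lifetime is $(N\alpha)^{-1/2}$, up to the square root of a logarithm. We also prove that the information in the sequence of scatterers grows at the rate $\lambda$ until the time $2\lambda^{-1}\log N$, where it levels off. The proofs start from an exact collision rule for two rays a finite distance apart.
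\end{abstract}

\section{Introduction}

For how long can a system without chaos pass for a chaotic one? Gaspard et al.\ \cite{Gas} inferred microscopic chaos from the motion of a Brownian particle, and Dettmann, Cohen and van Beijeren \cite{DCB} then obtained similar signals from scatterers with flat sides. A gas of discs, the Lorentz gas, has a positive Lyapunov exponent $\lambda$ \cite{Sinai}, whose low-density value was found by van Beijeren and Dorfman \cite{BD}. A gas of polygons, the Ehrenfest gas, has exponent zero, however many sides the polygons have.

Several authors have asked what remains of chaos when a curve is replaced by a polygon. Vega, Uzer and Ford \cite{VUF} argued that such billiards can be chaotic for practical purposes. From numerical work and scaling arguments, Mantica \cite{Man} found that polygonal approximations of the stadium produce information linearly in time, until a supply logarithmic in the number of sides is used up. Van Beijeren \cite{vB} discussed the slow gain of information in wind-tree models. The closest work is that of Moudgalya, Chandra and Jain \cite{MCJ}. They defined a finite-time exponent $\lambda_f$ for a beam of opening $\alpha$ in a dilute gas of regular $N$-gons. Using a kinetic approximation and simulations, they argued that $\lambda_f$ approaches $\lambda$ as the probability $p$ of enclosing a vertex at the first collision tends to one. They estimated that it applies for a time of order $\log N$. For small $p$, this probability is proportional to $N\alpha$. We know of no earlier proof of the convergence, and of no determination of its range.

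We prove two main results for the deterministic dynamics. The first (Theorem~\ref{th1}) is that, for $\alpha\to0$,
\[
\lambda_f\longrightarrow
\begin{cases}
\lambda & \text{if } N\alpha\gg(\log N)^{-2}\log\log N,\\
0 & \text{if } N\alpha\ll(\log N)^{-2},
\end{cases}
\]
together with the lifetime of the beam in both cases. Thus $p$ need not tend to one. It may even tend to zero, down to a threshold which we locate within a factor $\log\log N$. The second (Theorem~\ref{th2}) is that the information in an itinerary of duration $t$, with $\log t=o(\log N)$, is
\[
\min(\lambda t,\,2\log N)+o(\log N).
\]
This fixes the constant in the time $\log N$ over which the gas imitates chaos.

We assume neither low density, nor independence of collisions, nor ergodicity. We do assume a positive gap between the scatterers. Two tools are adapted from earlier work. The collision rule is a finite version of the increasing quadratic form of dispersing billiards \cite{Woj,CM}. The energy inequality of Section~\ref{sec:wait} comes from the angular Fourier method of Guillemin and Kazhdan \cite{GK}. That method was developed for flat surfaces by Forni and Moll \cite{FM}, and the inequality appears for triangles in \cite[Section~4]{OAI}. We prove the versions that we need.

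\section{Collision rule}

We take the speed and the circumradius as units. The centres form a translation-invariant random set of intensity $n>0$, with any two points at least $2+g$ apart, where $0<g\le1$. Each centre is marked with an angle, and the marked set is also translation invariant. The Lorentz gas consists of the unit discs about the centres. The Ehrenfest gas consists of the inscribed regular $N$-gons with a vertex at the marked angle. The polygons may therefore be parallel or randomly oriented.

Condition on the origin lying outside the discs, and start a particle there in an independent uniform direction $\theta$. Call this law $\PP$. The trajectory among the discs is the \emph{Lorentz ray}, and the trajectory among the polygons is the \emph{reference ray}. We assume that the Lorentz ray almost surely meets a disc. This holds, for example, for a Mat\'ern hard-core thinning of a Poisson process and for a randomly shifted lattice. Free flights need not be bounded. Trajectories that hit a vertex form a null set and are discarded. Throughout, $N$ is large, $c$ and $C$ are positive constants independent of $N$, and \emph{typically} means with probability tending to one as $N\to\infty$.

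We use two standard consequences of Liouville's theorem. First, the configuration seen from the particle, together with the velocity, is a stationary process. For discs this holds under $\PP$. For polygons it holds under the law $\PP_N$ which conditions only on the origin lying outside the polygons. We have $\PP\le C\PP_N$, and the two laws differ by $O(N^{-2})$ in total variation. Second, in the stationary state a boundary element $dr$ is struck at the angle of incidence $\varphi$ at a rate proportional to $\cos\varphi\,d\varphi\,dr$. We call this the flux formula. It also applies to crossings of circles drawn around the scatterers.

Let the $k$th collision of the reference ray occur at time $t_k$ and point $p_k$. Let $n_k$ be the outward normal, $\varphi_k$ the angle of incidence, $v_k$ the outgoing velocity and $\tau_k$ the length of the next flight. A second ray, the \emph{partner}, has corresponding data $q_k,n_k',\varphi_k',w_k,\tau_k'$. The rays are \emph{together} as long as they hit the same scatterers in the same order, though not necessarily the same sides. Put
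\[
d_k=|q_k-p_k|,\qquad A_k=|w_k-v_k|,\qquad \Delta_k=d_k+A_k,
\]
\[
Q_k=\ip{q_k-p_k}{w_{k-1}-v_{k-1}},\qquad Q_k^+=\ip{q_k-p_k}{w_k-v_k}.
\]
Since $v_k-v_{k-1}=2\cos\varphi_k\,n_k$ and $p_{k+1}=p_k+\tau_kv_k$, and likewise for the partner, we have exactly
\begin{align}
Q_k^+-Q_k&=2\cos\varphi_k\ip{p_k-q_k}{n_k}+2\cos\varphi_k'\ip{q_k-p_k}{n_k'},\label{rule}\\
Q_{k+1}-Q_k^+&=\tfrac12(\tau_k+\tau_k')A_k^2.\label{flight}
\end{align}
Both terms on the right of \eqref{rule} are nonnegative by convexity. Hence $Q_k$ is nondecreasing while the rays are together, and
\begin{equation}\label{cap}
Q_k\le Q_k^+\le d_kA_k\le\min(4,\Delta_k^2).
\end{equation}
For a disc, the right side of \eqref{rule} is $(\cos\varphi_k+\cos\varphi_k')d_k^2$. An infinitesimal beam of width $y$ and radius of curvature $\rho$ has $Q=y^2/\rho$ and $d=y/\cos\varphi$. In that case \eqref{rule} is the mirror formula $1/\rho_+=1/\rho_-+2/\cos\varphi$. For polygons it gives the following.

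\begin{lemma}\label{L1}
Suppose that the rays are together through collision $k+1$.
\begin{itemize}
\item[(a)] If $Q_k\ge0$ and $\Delta_k\ge8\pi/N$, then $Q_{k+1}\ge\frac g{12}\Delta_k^2\cos\varphi_k$.
\item[(b)] If $Q_k\ge\kappa/N^2$ with $0<\kappa\le1$, then $Q_{k+1}\ge\bigl(1+\frac{g\kappa}{16\pi^2}\cos\varphi_k\bigr)Q_k$.
\item[(c)] If the rays leave one point at an angle $\alpha\le1/N$ to each other, and first hit different sides at collision $k$, then $A_k\ge1/N$ and $Q_{k+1}\ge g/N^2$.
\end{itemize}
\end{lemma}

\begin{proof}
Place the centre of the $k$th scatterer at $0$. Then $\ip{p_k}{n_k}=\cos(\pi/N)$, $|p_k-n_k|\le\pi/N$ and $|q_k|\le1$. Hence
\[
\ip{p_k-q_k}{n_k}\ge\cos\frac\pi N-1+\frac12|q_k-n_k|^2\ge\frac{d_k^2}4-\frac{\pi^2}{N^2}.
\]
Flights between scatterers have length at least $g$, so
\begin{equation}\label{gain}
Q_{k+1}-Q_k\ge gA_k^2+\tfrac12\cos\varphi_k\,\bigl(d_k^2-4\pi^2/N^2\bigr)_+ .
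\end{equation}
Part (a) follows because one of $d_k,A_k$ is at least $\Delta_k/2$.

For (b), if $d_k\ge4\pi/N$, the right side of \eqref{gain} is at least
\[
gA_k^2+\tfrac38d_k^2\cos\varphi_k\ge(g\cos\varphi_k)^{1/2}d_kA_k\ge gQ_k\cos\varphi_k.
\]
Otherwise $A_k\ge NQ_k/4\pi$, and $gA_k^2\ge g\kappa Q_k/16\pi^2$.

For (c), the incoming rays come from a common image $O$ of the starting point. Thus $p_k=O+tv_{k-1}$ and $q_k=O+t'w_{k-1}$ with $t,t'>0$. If $n_k'=-n_k$, this gives $\ip{q_k-p_k}{n_k}>0$, contrary to convexity. So twice the angle between the normals is a multiple of $2\pi/N$ that is nonzero modulo $2\pi$. The outgoing directions therefore differ by at least $2\pi/N-\alpha$, and $A_k\ge1/N$. Finally $Q_k\ge0$, since $Q$ vanishes at the starting point, and \eqref{gain} applies.
\end{proof}

\section{Generalized Lyapunov exponent}

We first recall the exponent of the Lorentz gas and then state the results for polygons. The life of a beam has two stages, a wait for the first vertex and a period of growth, and we estimate them separately.

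\subsection{Circular scatterers}

Bars denote quantities belonging to the Lorentz ray. From just after one collision to just after the next, the width and the opening of an infinitesimal beam are transformed by
\[
M_k=\begin{pmatrix}1&0\\2/\cos\bar\varphi_{k+1}&1\end{pmatrix}\begin{pmatrix}1&\bar\tau_k\\0&1\end{pmatrix}.
\]
Put $M_{jk}=M_{k-1}\cdots M_j$, $J_k=M_{1k}(1,1)^{\mathsf T}$ and $G_k=|J_k|$. The sequence $G_k$ increases.

By Birkhoff's theorem the collision frequency exists. It is almost surely positive, because on the invariant event where it vanishes there are almost surely no collisions at all. In particular $\bar t_{k+1}/\bar t_k\to1$. By the flux formula, $\log(1+2/\cos\varphi)$ is integrable over collisions. The subadditive ergodic theorem \cite{King}, applied to the linearized flow, then shows that
\begin{equation}\label{lam}
\lambda=\lim_{k\to\infty}\frac{\log G_k}{\bar t_k}
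\end{equation}
exists and is finite almost surely. The reversed ray has the same limit, since the matrices have determinant one. Also $\lambda>0$, since from the second collision on each flight multiplies the width by at least $1+2g$. This is the usual Lyapunov exponent. It is a constant if the flow is ergodic; otherwise we regard it as a random variable.

\subsection{Polygonal scatterers}

The \emph{beam} consists of the rays that leave the origin with directions between $\theta$ and $\theta+\alpha$. Take the ray in direction $\theta+\alpha$ as the partner. For this or any other partner, let $m$ be the first collision at which the two rays are not together, and call $T=t_m$ the \emph{lifetime}. The exponent of \cite{MCJ} is a sum of logarithms of stretching factors, divided by the time until the beam no longer stays on a single scatterer. The sum telescopes to the logarithm of the ratio of the final to the initial width. Accordingly, we define
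\[
\lambda_f=\frac{\log(1/\alpha)}T .
\]

\begin{theorem}\label{th1}
Let $N\to\infty$ and $\alpha=\alpha_N\to0$, and put $s=N\alpha$.
\begin{itemize}
\item[(a)] If $s(\log N)^2/\log\log N\to\infty$, then in probability
\[
\lambda_f\to\lambda,\qquad
\frac1{\log(1/\alpha)}\max_{k<m}\Bigl|\log\frac{\Delta_k}\alpha-\lambda t_k\Bigr|\to0 .
\]
\item[(b)] If $s(\log N)^2\to0$, then $\lambda_f\to0$ in probability. For every $\omega_N\to\infty$, typically
\[
\frac1{\omega_N\sqrt s}\le T\le\omega_N\sqrt{\frac{\log(2+1/s)}s}.
\]
\end{itemize}
\end{theorem}

The second limit in (a) says that the growth is exponential throughout the lifetime. The rate measured over any fixed positive fraction of $T$ therefore also tends to $\lambda$.

For the second result, extend the reference ray to negative times, with $t_0<0<t_1$. Describe a flight from scatterer $0$ to scatterer $1$ by its direction $\theta$ and impact parameter $b$. Let $\mathcal C_t$ be the set of such flights whose trajectories hit the same scatterers as the reference ray at all collisions with $|t_k|\le t/2$. Let $|\mathcal C_t|$ be its invariant measure $\int db\,d\theta$. Up to normalization, $-\log|\mathcal C_t|$ is the information carried by the itinerary in a given configuration.

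\begin{theorem}\label{th2}
Let $t$ depend on $N$, with $t/\log N$ bounded away from zero and $\log t=o(\log N)$. Then
\[
\frac{-\log|\mathcal C_t|-\min(\lambda t,\,2\log N)}{\log N}\to0\quad\text{in probability.}
\]
\end{theorem}

\subsection{Growth of the beam}

Lemma~\ref{L1}(b) forces growth at some positive rate, provided there are enough collisions that are not grazing. Stationarity supplies them at all times.

\begin{lemma}\label{L2}
Let $I_N$ be deterministic time intervals with $|I_N|\to\infty$, and let $\ell_N=o(|I_N|)$. Typically $\sum_{t_k\in I_N}\cos\varphi_k\ge\ell_N$.
\end{lemma}

\begin{proof}
Given $\ep>0$, choose $B,\beta>0$ with $\PP(\bar t_1<B,\ \cos\bar\varphi_1>\beta)>1-\ep$. Almost surely $t_1\to\bar t_1$ and $\varphi_1\to\bar\varphi_1$ as $N\to\infty$. By stationarity, for large $N$ any interval of length $B$ lacks a collision with $\cos\varphi>\beta$ with $\PP_N$-probability at most $2\ep$. Cut $I_N$ into such intervals. By Markov's inequality, the sum is at least $\frac\beta2\lfloor|I_N|/B\rfloor$ with $\PP_N$-probability at least $1-4\ep$.
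\end{proof}

To identify the rate, we compare with the Lorentz ray. Fix a scale $U=U_N\to\infty$ with $U\le\log N$, and put $\eta=U^{-3}$. By the flux formula, the following holds with probability $1-O(1/U)$. The origin is at least $\eta$ from every disc, and whenever the Lorentz ray comes within $\eta$ of a disc before time $U^2$, its impact parameter has modulus at most $1-\eta$. By \eqref{lam} and $\bar t_{k+1}/\bar t_k\to1$, there is a deterministic $W=o(U)$, $W\ge\sqrt U$, such that typically $\lambda\bar t_1\le W$ and
\begin{equation}\label{good}
|\log G_k-\lambda\bar t_k|\le W,\qquad \lambda(\bar\tau_k+2)\le W,\qquad \bar t_{k+1}\le U^2
\end{equation}
for all $k$ with $\lambda\bar t_k\le2U$. We work on these events and with these indices.

The symbol $\Pi$ denotes a power $U^C$, with an exponent that may change from line to line. Thus $\Pi\le e^W$ for large $N$. We also use a threshold $\gamma=U^{-C_1}$. The exponents in $\Pi$ do not depend on $C_1$, which is chosen larger than all of them.

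The ratio of the second component of $J_j$ to the first lies between $1$ and $\Pi$, and all matrices have nonnegative entries. Moreover $G_{j+1}\le\Pi G_j$, and $M_j\zeta\ge g|\zeta|(1,1)^{\mathsf T}$ componentwise when $\zeta\ge0$. Comparing vectors with $J_j$ and $J_{j+1}$ gives, for $j\le k$,
\begin{equation}\label{cone}
\|M_{jk}\|\le\Pi\frac{G_k}{G_j},\qquad
|M_{jk}\zeta|\ge\frac{|\zeta|}{\Pi}\frac{G_k}{G_j}\quad\text{if }\zeta^{(1)}\zeta^{(2)}\ge0 .
\end{equation}

Let $c_k$ be the centre of the $k$th disc hit by the Lorentz ray. A ray leaving this scatterer has a direction $\theta$ and an impact parameter $b=\ip{x-c_k}{v^\perp}$, where $v=(\cos\theta,\sin\theta)$ and $v^\perp=(-\sin\theta,\cos\theta)$. For two such rays, with differences $\delta b$ and $\delta\theta\in(-\pi,\pi]$, put
\[
\zeta_k=(\delta b+\cos\bar\varphi_k\,\delta\theta,\ \delta\theta).
\]
We write $\xi_k$ for this vector when the first ray is the Lorentz ray, and call it the \emph{deviation} of the second.

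\begin{lemma}\label{L3}
Consider two rays, each of which is either the Lorentz ray or a ray among the polygons. Suppose that both leave the scatterer at $c_j$, and have deviations at most $\gamma$ at collisions $j,\dots,k-1$. Then both hit the scatterer at $c_k$ next, and
\[
\bigl|\zeta_k-(-1)^{k-j}M_{jk}\zeta_j\bigr|\le\Pi\Bigl(\gamma|\zeta_j|+\frac1N\Bigr)\frac{G_k}{G_j}.
\]
\end{lemma}

\begin{proof}
A ray with deviation at most $\gamma$ at collision $i$ stays within $\Pi\gamma\ll\eta$ of the next Lorentz flight. It therefore hits the scatterer at $c_{i+1}$, with $|b|\le1-\eta/2$. For discs the new coordinates are
\[
b'=b+\ip{c_i-c_{i+1}}{v^\perp},\qquad \theta'=\theta+\pi-2\arcsin b'.
\]
The first and second derivatives of this map are bounded by $\Pi$. In the coordinates $\zeta$, its derivative at the Lorentz ray is $-M_i$. The polygon contains the disc of radius $\cos(\pi/N)$, and its normal is within $\pi/N$ of the radial direction. Replacing the disc by the polygon thus changes the collision point and $(b',\theta')$ by at most $\Pi/N$. Hence
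\[
\zeta_{i+1}=-M_i\zeta_i+e_i,\qquad |e_i|\le\Pi(\gamma|\zeta_i|+1/N).
\]
Let $x=\max_{j\le i\le k}|\zeta_i|G_j/G_i$. Sum the at most $\Pi$ errors using \eqref{cone}. The left side in the lemma is then at most $\Pi(\gamma x+1/N)G_k/G_j$. The same bound at the earlier indices gives $x\le\Pi(|\zeta_j|+\gamma x+1/N)$. As $\Pi\gamma\le1/2$, we get $x\le\Pi(|\zeta_j|+1/N)$, and the lemma follows.
\end{proof}

We also need to relate $\zeta_k$ to the collision rule. For the reference ray and a partner, put $\sigma=\ip{p_k-c_k}{v_k}$ and $\sigma'=\ip{q_k-c_k}{w_k}$. Expanding $p_k$ and $q_k$ along and across the rays gives
\begin{equation}\label{Qz}
Q_k^+=\delta b\,\sin\delta\theta+(\sigma+\sigma')(1-\cos\delta\theta).
\end{equation}
Thus $Q_k^+\le C|\zeta_k|^2$. Also $|\zeta_k|\le C\Delta_k$, since $|\delta b|\le d_k+A_k$. If both deviations are at most $\gamma$, then $\sigma$ and $\sigma'$ equal $\cos\bar\varphi_k+O(\Pi\gamma)$, and
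\begin{equation}\label{Qz2}
Q_k^+=\zeta_k^{(1)}\zeta_k^{(2)}+O(\Pi\gamma|\zeta_k|^2).
\end{equation}

\begin{proposition}\label{P}
Fix $\ep,\kappa\in(0,1]$ and a deterministic $w=o(U)$. Typically the following statements hold for all $u\in[0,U]$ and all partners.
\begin{itemize}
\item[(i)] Suppose that the partner starts within $e^{-u}$ of the reference ray in position and direction. At every collision with $\lambda t_k\le u-\ep U$ the rays are together, and $\Delta_k\le e^{-u+\lambda t_k+\ep U}$.
\item[(ii)] Suppose that the rays are together through a collision $j$ with $t_j\le w$ and $Q_j\ge\kappa e^{-2u}$. Then $\lambda T\le u+\ep U$, and $\Delta_k\ge e^{-u+\lambda t_k-\ep U}$ for $j\le k<m$.
\end{itemize}
\end{proposition}

\begin{proof}
Enlarge $W$ so that typically $\lambda(w+\sqrt U)\le W$. Note that $e^{-u}\ge1/N$. If $u\le10W$, then (i) is empty, and for (ii) we go directly to Step 3 below. Otherwise let $k_*$ be the last index with $\lambda\bar t_k\le u-4W$.

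A ray starting as in (i), including the reference ray itself, has $|\xi_1|\le\Pi e^{-u}$. Lemma~\ref{L3} and induction give
\begin{equation}\label{shadow}
|\xi_k|\le\Pi e^{-u}G_k\le e^{-2W}\le\gamma/2\qquad(k\le k_*).
\end{equation}
Such a ray follows the Lorentz itinerary through collision $k_*+1$, with collision points within $\Pi(|\xi_k|+1/N)$ of the Lorentz ones. For $k\le k_*+1$ we therefore have $|t_k-\bar t_k|\le1$ and $\cos\varphi_k\ge\eta$. By \eqref{good}, $\lambda t_{k_*}\ge u-6W$ and $\lambda t_{k_*+1}\le u$. Now \eqref{good} and \eqref{shadow} prove (i).

We prove (ii) in three steps. Each estimate is asserted only for as long as the rays are together. If they part earlier, the bound on $T$ already holds.

\emph{Step 1: leaving the scale of one side.} By Lemma~\ref{L2}, the sum of $\cos\varphi_k$ over $w<t_k\le w+\sqrt U$ typically exceeds $U^{1/4}$. Let $i$ be the last collision in this interval. Then $\lambda t_i\le W$ and $i<k_*$. Lemma~\ref{L1}(b) gives $Q_i\ge\kappa e^{-2u}\exp(cU^{1/4})$. By \eqref{Qz},
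\begin{equation}\label{boost}
|\zeta_i|\ge e^{-u}/\gamma\ge1/(\gamma N).
\end{equation}
For $j\le k\le i$, the lower bound on $\Delta_k$ follows from $\Delta_k^2\ge Q_j$.

\emph{Step 2: growth at the Lorentz rate.} We claim that, for $i\le k\le k_*$,
\begin{equation}\label{claim}
\max_{i\le l\le k}|\zeta_l|\ge e^{-u+\lambda t_k-CW}.
\end{equation}
This is clear if the maximum exceeds $\gamma/2$. Otherwise, by \eqref{shadow}, both rays have deviations at most $\gamma$ on this range. Since $Q_i^+\ge0$, \eqref{Qz2} shows that $\zeta_i$ lies within $\Pi\gamma|\zeta_i|$ of the cone $\zeta^{(1)}\zeta^{(2)}\ge0$. Lemma~\ref{L3}, \eqref{cone} and \eqref{boost} then give
\[
|\zeta_k|\ge\bigl(\Pi^{-1}-\Pi\gamma\bigr)|\zeta_i|\frac{G_k}{G_i}\ge e^{-u}\frac{G_k}{G_i},
\]
and \eqref{claim} follows from \eqref{good}.

At an index $l$ attaining the maximum, $\Delta_l\ge c|\zeta_l|\ge8\pi/N$ by \eqref{boost}. Lemma~\ref{L1}(a) and the monotonicity of $Q$ give
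\[
\Delta_{k+1}^2\ge Q_{k+1}\ge e^{-2u+2\lambda t_{k+1}-CW}\qquad(i\le k\le k_*).
\]
This proves the lower bound on $\Delta$ through collision $k_*+1$, where $Q\ge e^{-CW}$.

\emph{Step 3: parting.} In both cases we have reached $Q\ge\max(\kappa N^{-2},e^{-CW})$ by the time $(u+W)/\lambda$. Restrict to the event $K^{-1}\le\lambda\le K$, with $K$ fixed. Cover $[0,3KU]$ by a fixed number of consecutive intervals of length $\ep U/4K$. By Lemma~\ref{L2}, the sum of $\cos\varphi_k$ over each of them typically exceeds $\sqrt{UW}$, which is much larger than $W$. If the rays stayed together through the next complete interval, Lemma~\ref{L1}(b) would give $Q>4$, contrary to \eqref{cap}. Thus $\lambda T\le u+\frac23\ep U$. Until then $\Delta_k\ge e^{-CW}$, which gives the remaining lower bounds. Finally let $K\to\infty$.

All the events used involve only the Lorentz and reference rays. The conclusions are therefore uniform in $u$ and in the partner.
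\end{proof}

\subsection{Waiting for a vertex}\label{sec:wait}

Let $T_0$ be the first time at which some ray of the beam meets a vertex. Let $k_0$ be the first collision at which its two bounding rays hit different sides. Then, with $t_0=0$ here,
\begin{equation}\label{T0}
t_{k_0-1}-1\le T_0\le t_{k_0}+1 .
\end{equation}
For the left inequality, the bounding rays and two consecutive common sides enclose a quadrilateral, or at first a triangle. No scatterer crosses its boundary, and it is too thin to contain one. So all intermediate rays hit the same sides, and these have length less than one. For the right inequality, rotate the initial direction from $\theta$ to $\theta+\alpha$. The list of the first $k_0$ sides can change only when a ray meets a vertex. Until it changes, the $k_0$th collision time stays within one side length of $t_{k_0}$.

The lower bound on $T_0$ below is a first-moment estimate of a familiar kind; compare \cite{GR}. The upper bound must exclude that the vertices, as seen from the source, fall into a few narrow clusters. Bounds on splitting times in a fixed irrational triangle were studied by Scheglov \cite{Sch}. Here the dependence on $N$ is essential.

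\begin{lemma}\label{L4}
Let $s=N\alpha\le1$ and $t\ge1$. Then $\PP(T_0\le t)\le Cst^2$. If $N\to\infty$ and $st^2/\log(2+1/s)\to\infty$, then $\PP(T_0\ge t)\to0$.
\end{lemma}

\begin{proof}
Let $\delta\le1$. By stationarity, the expected time spent within $2\delta$ of a vertex during $[0,t+1]$ is at most $CN\delta^2t$. An approach to within $\delta$ contributes at least $\delta$ to this time. Hence
\begin{equation}\label{first}
\PP(\text{the reference ray comes within $\delta$ of a vertex by time $t$})\le CN\delta t .
\end{equation}
At time $T_0$ the wavefront is a curve of length $\alpha T_0$ that contains both the reference particle and a vertex. Taking $\delta=\alpha t$ proves the first assertion, which is trivial when $\alpha t>1$.

For the second assertion, note that $t\to\infty$, and put
\[
h=\sin(\pi/N),\qquad L=t/4,\qquad \delta=\min(\alpha t/8,\,h).
\]

\emph{A clearance function.} For a direction $v=(\cos\theta,\sin\theta)$, define a norm by
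\[
\|y\|^2=\ip yv^2/L^2+\ip y{v^\perp}^2/\delta^2.
\]
Let $f(x,\theta)$ be the largest $r\le1$ such that, for all $y$ with $0<\|y\|<r$, the billiard path of length $|y|$ from $x$ in the direction of $y$ meets no vertex.

Glue two copies of the free region along the sides. The resulting surface is flat away from the vertices, and its geodesics fold onto billiard paths. The ellipse $\|y\|<f$ maps into it by a local isometry, and contains the ellipse of radius $f-\|y\|$ about each of its points $y$. So $f$ is Lipschitz in $x$, takes equal values on the incoming and outgoing states at a side, and satisfies
\begin{equation}\label{lip}
|Xf|\le1/L,\qquad |Yf|\le1/\delta,\qquad\text{where } X=v\cdot\nabla,\ \ Y=v^\perp\cdot\nabla .
\end{equation}
Since $\delta\le L$, we also have $f(x,\theta)\le|x-V|/\delta$ for every vertex $V$ visible from $x$.

If $T_0\ge t$, the unfolded beam contains the ellipse with semi-axes $L$ and $\delta$ centred on the middle ray at time $t/2$. So $f=1$ at that state. By stationarity, $\PP(T_0\ge t)\le C\PP_N(f=1)$, and it suffices to show that the right side tends to zero.

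\emph{The energy inequality.} Write $f=\sum_lf_l(x)e^{il\theta}$. Let $[\,\cdot\,]$ denote the expected integral over the free region per unit area of the plane. We show that
\begin{equation}\label{energy}
[\,|\nabla f_0|^2\,]\le\frac4{L\delta}.
\end{equation}
With $\partial=\frac12(\partial_1-i\partial_2)$ and $\bar\partial=\frac12(\partial_1+i\partial_2)$,
\[
(Xf)_l=\partial f_{l-1}+\bar\partial f_{l+1},\qquad -i(Yf)_l=\partial f_{l-1}-\bar\partial f_{l+1}.
\]
The difference $|\partial f_l|^2-|\bar\partial f_l|^2$ is the Jacobian of $f_l$. By Stokes' theorem, its integral over the free part of a square equals the boundary integral of $\frac12\operatorname{Im}(\bar f_l\,df_l)$. On a side with direction angle $\beta$ we have $f(x,\theta)=f(x,2\beta-\theta)$. Hence $e^{il\beta}f_l$ is real there, and the side contributes nothing. The perimeter of a square of size $R$ contributes $O(R/\delta)$. Taking expectations, dividing by $R^2$ and letting $R\to\infty$ gives $[\,|\partial f_l|^2\,]=[\,|\bar\partial f_l|^2\,]$. Call this number $a_l$. Then
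\[
a_{l-1}-a_{l+1}=\Bigl[\operatorname{Re}\Bigl((Xf)_l\,\overline{-i(Yf)_l}\Bigr)\Bigr].
\]
By Parseval's identity $a_l\to0$. Summing over odd $l\ge1$, and using \eqref{lip} and the Cauchy--Schwarz inequality, gives $a_0\le1/(L\delta)$. Since $|\nabla f_0|^2=4|\partial f_0|^2$, this is \eqref{energy}.

\emph{The cost of a vertex.} At each vertex $V$, take the exterior sector $S_V$ of radius $h$. Its angle lies between $\pi$ and $2\pi$. These sectors are disjoint and lie in the free region, and their straight edges cover all the sides. Put $E_V=\int_{S_V}|\nabla f_0|^2$. There are $nN$ vertices per unit area, so by \eqref{energy} the mean of $E_V$ per vertex is at most $4/(nNL\delta)$.

Fix $0<\ep<1$. Use polar coordinates $(r,\psi)$ in $S_V$, and let $\mu(r)$ be the average of $f_0$ over $\psi$. For $r\le\ep\delta$ we have $\mu(r)\le\ep$. Integrating outwards and using Cauchy--Schwarz gives
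\[
\mu(r)\le\ep+\bigl(E_V\log(h/\ep\delta)\bigr)^{1/2}\qquad(r\le h).
\]
On either edge, $f_0$ differs from $\mu(r)$ by at most $\int|\partial_\psi f_0|\,d\psi$. The average of this bound over $r\in[0,h]$ is at most $h^{-1}\int_{S_V}|\nabla f_0|\le2E_V^{1/2}$. By Jensen's inequality, the mean $F$ of $f_0$ over the boundary of the scatterers therefore satisfies
\[
F\le\ep+C\,\frac{1+\sqrt{\log(h/\ep\delta)}}{\sqrt{NL\delta}} .
\]
If $\delta=h$, then $NL\delta\ge ct$. Otherwise $NL\delta=st^2/32$ and $\log(h/\delta)\le C\log(2+1/s)$. In both cases the last term tends to zero. As $\ep$ was arbitrary, $F\to0$.

Finally, fix $B$, so that $B\le L/2$ for large $N$. If $f=1$ initially and $t_1\le B$, then \eqref{lip} gives $f\ge1/2$ at the first collision. The flux formula, with $\cos\varphi\le1$, yields
\[
\PP_N(f=1)\le\PP_N(t_1>B)+CBF .
\]
Let $N\to\infty$ and then $B\to\infty$.
\end{proof}

\subsection{Time of validity}

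\begin{proof}[Proof of Theorem~\ref{th1}]
By passing to subsequences, we may suppose that $\alpha\ge1/N$ for all $N$, or that $\alpha<1/N$ for all $N$.

Suppose first that $\alpha\ge1/N$, which can occur only in (a). Take $u=U=\log(1/\alpha)$. Typically $t_1\le\sqrt U$, and the rays are together at the first collision by Proposition~\ref{P}(i). By \eqref{flight}, $Q_1\ge t_1\alpha^2/5$. Since $t_1\ge\bar t_1>0$, we have $Q_1\ge\kappa e^{-2u}$ with probability arbitrarily close to one if $\kappa$ is small. Both parts of the proposition apply, with $j=1$. They give $|\lambda T-U|\le\ep U$ and the two bounds on $\Delta_k$. For $\lambda t_k>U-\ep U$, the upper bound, with $2\ep$ in place of $\ep$, follows from $\Delta_k\le4$. This proves (a) in the present case.

Now let $\alpha<1/N$, and put $\Theta=(s^{-1}\log(2+1/s))^{1/2}$. Take any deterministic $w$ with $w/\Theta\to\infty$. By Lemma~\ref{L4}, typically $T_0<w/2$. By Lemma~\ref{L2}, typically at least two collisions occur in $(w/2+1,w]$. Hence \eqref{T0} gives $t_{k_0+1}\le w$. By Lemma~\ref{L1}(c),
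\begin{equation}\label{alt}
\text{either}\quad T\le w\quad\text{or}\quad Q_{k_0+1}\ge g/N^2 .
\end{equation}

In case (a), take $u=U=\log N$. The hypothesis gives $\log(1/\alpha)=U+O(\log U)$ and $\Theta=o(U)$, so we may choose $w=o(U)$. Proposition~\ref{P}(i) typically excludes the first alternative in \eqref{alt}, and part (ii) applies with $j=k_0+1$. For $k<j$ we have $\Delta_k\ge A_k\ge\alpha/2$ and $t_k=o(U)$. The conclusion follows as before.

In case (b), $w/\log N\to\infty$. By Lemma~\ref{L2}, the sum of $\cos\varphi_k$ over $(w,2w]$ typically exceeds any fixed multiple of $\log N$. Lemma~\ref{L1}(b), \eqref{cap} and \eqref{alt} then give $T\le2w$. Taking $w=\omega_N\Theta/2$ proves the upper bound. Next, $T\ge t_{k_0}\ge T_0-1$, so the first part of Lemma~\ref{L4} gives the lower bound. Finally $\sqrt s\,\log(1/\alpha)=\sqrt s\,(\log N+\log(1/s))\to0$, and hence $\lambda_f\to0$.
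\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
Put $U=\log N$ and fix $\ep>0$. The reversed ray has the same law and the same $\lambda$, so Proposition~\ref{P} typically holds in both directions of time. Typically, too, the collisions numbered $-1,0,1,2$ occur within time $\sqrt U$ of zero.

\emph{Lower bounds on $|\mathcal C_t|$.} If $u=\lambda t/2+\ep U$ is at most $U$, part (i) of the proposition shows that all flights within $e^{-u}/2$ of the reference flight belong to $\mathcal C_t$. Then $|\mathcal C_t|\ge ce^{-\lambda t-2\ep U}$.

In any case, by \eqref{first} the reference ray typically keeps a distance $\delta=1/(Nt^2)$ from all vertices during $[-t,t]$. Change its initial position and direction continuously by at most $\delta/10t$. Until a vertex is met, the trajectory moves by less than $\delta$ on $[-t,t]$. So no vertex is met, and the sides hit during $[-t/2,t/2]$ remain the same. Thus $|\mathcal C_t|\ge cN^{-2}t^{-6}$. Since $\log t=o(U)$, the two bounds give
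\[
-\log|\mathcal C_t|\le\min(\lambda t,2U)+3\ep U .
\]

\emph{Upper bound on $|\mathcal C_t|$.} Put $u=\min(\lambda t/2,U)-2\ep U$. If $u\le0$, the bound $|\mathcal C_t|\le4\pi$ suffices. Otherwise, take a partner in $\mathcal C_t$ with $Q_1\ge0$, and suppose that $\Delta_1\ge e^{-u}$. Since $e^{-u}\ge8\pi/N$, Lemma~\ref{L1}(a) gives $Q_2\ge\frac g{12}e^{-2u}\cos\varphi_1$. For small $\kappa$, we have $\frac g{12}\cos\varphi_1\ge\kappa$ with probability arbitrarily close to one, and this event does not depend on the partner. Part (ii) of the proposition then gives $T<t/2$, a contradiction.

So every such partner leaves scatterer $1$ with $|\delta b|+|\delta\theta|\le Ce^{-u}$. Reflection preserves $db\,d\theta$, so these partners have measure at most $Ce^{-2u}$.

If instead $Q_1<0$, then $Q_0^+<0$ by \eqref{flight}. The reversed pair arrives at scatterer $0$ with the positive value $-Q_0^+$ of the form, and the same argument applies to it. Thus $|\mathcal C_t|\le Ce^{-2u}$, which gives
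\[
-\log|\mathcal C_t|\ge\min(\lambda t,2U)-5\ep U .
\]
As $\ep$ was arbitrary, the theorem follows.
\end{proof}

\section{Summary}

We have proved that the finite-time exponent of the random Ehrenfest gas tends to the Lyapunov exponent of the Lorentz gas, at any density compatible with a fixed gap between scatterers. A beam narrower than one side first waits for a vertex, for a time close to $(N\alpha)^{-1/2}$. When this wait is short compared with $\log N$, the beam then grows at the full Lorentz rate for the time $\lambda^{-1}\log N$. Comparing the two times places the threshold at $N\alpha\approx(\log N)^{-2}$. Information is produced at the Lorentz rate for twice as long, up to the time $2\lambda^{-1}\log N$, because an itinerary determines the trajectory in both the expanding and the contracting direction.

Two questions are left open. The factor $\log\log N$ between the two parts of Theorem~\ref{th1} comes from the logarithmic cost of a vertex in Lemma~\ref{L4}, and we have not determined the law of $\lambda_f$ inside this window. Scatterers that touch or overlap would also need a further argument, since Lemma~\ref{L1} uses a lower bound on the free path.

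\begin{thebibliography}{99}
\bibitem{Gas} P. Gaspard et al., Experimental evidence for microscopic chaos, Nature 394 (1998) 865.
\bibitem{DCB} C. P. Dettmann, E. G. D. Cohen and H. van Beijeren, Microscopic chaos from Brownian motion?, Nature 401 (1999) 875.
\bibitem{Sinai} Ya. G. Sinai, Dynamical systems with elastic reflections, Russian Math. Surveys 25(2) (1970) 137.
\bibitem{BD} H. van Beijeren and J. R. Dorfman, Lyapunov exponents and Kolmogorov--Sinai entropy for the Lorentz gas at low densities, Phys. Rev. Lett. 74 (1995) 4412.
\bibitem{VUF} J. L. Vega, T. Uzer and J. Ford, Chaotic billiards with neutral boundaries, Phys. Rev. E 48 (1993) 3414.
\bibitem{Man} G. Mantica, Quantum algorithmic integrability: the metaphor of polygonal billiards, arXiv:chao-dyn/9906018.
\bibitem{vB} H. van Beijeren, Generalized dynamical entropies in weakly chaotic systems, arXiv:nlin/0304056.
\bibitem{MCJ} S. Moudgalya, S. Chandra and S. R. Jain, A finite-time exponent for random Ehrenfest gas, arXiv:1409.1488.
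\bibitem{Woj} M. Wojtkowski, Invariant families of cones and Lyapunov exponents, Ergodic Theory Dynam. Systems 5 (1985) 145.
\bibitem{CM} N. Chernov and R. Markarian, \emph{Chaotic Billiards}, American Mathematical Society, 2006.
\bibitem{GK} V. Guillemin and D. Kazhdan, Some inverse spectral results for negatively curved 2-manifolds, Topology 19 (1980) 301.
\bibitem{FM} G. Forni and N. Moll, Cohomological equation for geodesic flows on flat surfaces, arXiv:2510.18128.
\bibitem{OAI} OpenAI, Ergodicity of triangular billiards with an irrational angle, preprint, September 2026, github.com/openai/math.
\bibitem{King} J. F. C. Kingman, Subadditive ergodic theory, Ann. Probab. 1 (1973) 883.
\bibitem{GR} E. Gutkin and M. Rams, Growth rates for geometric complexities and counting functions in polygonal billiards, arXiv:0704.1975.
\bibitem{Sch} D. Scheglov, Splitting time for irrational triangle billiards, arXiv:1111.5871.
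\end{thebibliography}

\end{document}
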